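\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\p}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\met}{\mathcal{MET}}
\newcommand{\mo}{\mathcal{MET}^{\,sec\,<\,0}}
\newcommand{\To}{\mathcal{T}^{\,sec\,<\,0}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Smoothly Trivial Bundles with Negatively Curved Fibers: Classes of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farrell and Ontaneda used torsion classes to prove that the map $F_{\bS^k}$, which forgets the metrics on a bundle over $\bS^k$ with negatively curved fibers, can fail to be one-to-one when $k=1$ or $k=2p-4$, $p$ prime. We show that for every $k\geq 1$ its kernel can contain elements of infinite order, and that for $k\neq 1,3$ the kernel can have arbitrarily large rank. Elements of infinite order occur in finite covers of every closed hyperbolic manifold of dimension at least 5, and also in variable curvature. In particular, the Teichm\"uller space of negatively curved metrics can have nonzero rational homotopy and homology in Igusa's stable range. The classes are detected by comparing the tangent spheres of the fiber with the sphere at infinity. Theorem A identifies the resulting invariant with the invariant of smoothing theory, and Theorems B and C evaluate it rationally.
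\end{abstract}

\section*{Section 0. Introduction.}

Let $(M,g)$ be a closed connected negatively curved $n$-manifold. Write $\met(M)$ for the space of Riemannian metrics on $M$, $\mo(M)$ for the subspace of negatively curved ones, and $DIFF_0(M)$ for the group of diffeomorphisms homotopic to the identity. Dividing the two spaces of metrics by $\R^+\times DIFF_0(M)$ gives the Teichm\"uller spaces $\cT(M)$ and $\To(M)$. By \cite{FO3}, over a simply connected base the first classifies smooth $M$-bundles and the second classifies bundles with negatively curved fibers. Taking $g$ as base point, there is an exact sequence
$$\pi_k\mo(M)\longrightarrow\pi_k\To(M)\stackrel{F_{\bS^k}}{\longrightarrow}\pi_k\cT(M).$$
We denote the kernel of $F_{\bS^k}$ by $\cK_k(M)$. Its elements are the negatively curved structures on the product bundle $\bS^k\times M$, up to equivalence. The following is known.

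\begin{enumerate}
\item Farrell and Ontaneda \cite{FO3} proved that $\cK_k(N)$ is nontrivial for suitable finite covers $N$ of a closed hyperbolic manifold, when $k=1$ or $k=2p-4$, $p$ prime, and $n$ is large compared with $k$ (always $n\geq 10$). Their classes are built from torsion in the homotopy of the pseudoisotopy space of $\bS^1\times\bS^{n-2}$, and their invariant takes values of finite order on them.

\item Nonzero elements in the {\it image} of $F_{\bS^k}$ were found in \cite{FO1}, \cite{So} and \cite{FS}. Bustamante, Farrell and Jiang \cite{BFJ2} found elements of infinite order in the image, for $n$ large and some $k>n$.

\item The space $\mo(M)$ has many torsion classes \cite{FO2} and, for $n$ large and odd, classes of infinite order \cite{BFJ1}. All of these lie on an orbit of $DIFF_0(M)$, so they vanish in $\To(M)$. It is also shown in \cite{BFJ1} that $F_{\bS^k}$ is rationally zero for $3\leq k\ll n$. The groups $\pi_k\To(M)\otimes\Q$ are left undetermined there.
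\end{enumerate}

To our knowledge, no element of infinite order has been found before in any $\cK_k(M)$, or in $\pi_k\To(M)$ in the stable range. We say that a group has {\it rank at least $m$} if one of its subgroups maps onto $\Z^m$.

\head{Main Theorem.} {\it
\begin{enumerate}
\item[(1)] For every $k\geq 1$ there is a closed hyperbolic $n$-manifold $N$ such that $\cK_k(N)$ contains an element of infinite order. For $k\geq 3$, $n$ can be any even number with $n\geq\max\{10,k+2\}$. For $k=1,2$ we can take $n=6$. If $k\neq1,3$, the rank of $\cK_k(N)$ can be made arbitrarily large in each of these dimensions.
\item[(2)] Let $M$ be a closed negatively curved manifold of dimension $n\geq5$ with residually finite fundamental group. If $n$ is odd, assume that its rational Pontryagin classes vanish. Then $M$ has a finite cover $N$ such that $\cK_k(N)$ contains an element of infinite order. Here $k=2n-9$ for $n$ odd, $k=1$ for $n=6$, $k\leq 3$ for $n=8$, and $k=3$ for even $n\geq 10$.
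\end{enumerate}}

\noindent Every closed hyperbolic manifold of dimension at least 5 satisfies the hypotheses of (2).

The Main Theorem is deduced from three more precise results, for which we need some notation. For $p\in M$ let $S_p$ be the sphere of rays in $T_pM$, with the round metric given by $g$. Let $\cF_p$ be the space of homeomorphisms $S_p\ra\bS^{n-1}$ modulo composition with $O(n)$, based at the class $*$ of the isometries. These spaces form a bundle $\cF(M)\ra M$ with fiber
$$\cF=O(n)\backslash TOP(\bS^{n-1})\cong TOP(n-1)/O(n-1),$$
where $TOP(X)$ is the homeomorphism group of $X$ and $TOP(m)=TOP(\R^m)$. Let $\Gamma(M)$ be the space of sections of $\cF(M)$. In Section 1.2 we define the {\it visual map}
$$\cV:\To(M)\longrightarrow\Gamma(M).$$

Let $H$ be the universal cover of $M$. By a {\it totally geodesic submanifold} of $M$ we mean a compact quotient $Y=\tilde Y/\Lambda_Y$, where $\tilde Y\subset H$ is connected, complete and totally geodesic of codimension at least 2, and $\Lambda_Y\subset\pi_1M$ is a subgroup preserving $\tilde Y$. Thus $Y$ may be immersed, and it may be a point. Put $Q=H/\Lambda_Y$, let $\Sigma$ be the unit normal bundle of $Y$, and let $U_t\subset Q$ be the closed $t$-neighborhood of $Y$. The normal exponential map identifies $Q\setminus Y$ with $\Sigma\times(0,\infty)$.

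A finite cover $N$ of $M$ is {\it $R$-wide along $Y$} if $Q\ra M$ factors through $N$ and $U_R$ embeds in $N$. Such covers exist for all $R$ if $\Lambda_Y$ is separable in $\pi_1M$ \cite{Sc}. When $Y$ is a point, separability means that $\pi_1M$ is residually finite. For $R\geq 1$ we identify $\Sigma$ with $\p U_{1/2}\subset N$ and write $\Gamma(\Sigma)$ for the space of sections of $\cF(N)$ over it. Placing a loop of such sections along a collar of $\Sigma$, and extending by $*$, gives a homomorphism
$$\iota_\Sigma:\pi_{k+1}\Gamma(\Sigma)\longrightarrow\pi_k\Gamma(N).$$
Smoothing theory (see Section 1.4) gives a homomorphism
$$\fs:\pi_{k+1}\big(TOP(\Sigma),DIFF(\Sigma)\big)\longrightarrow\pi_{k+1}\Gamma(\Sigma),$$
which is an isomorphism for $n\geq6$. Finally, $P^s(\Sigma)$ is the space of smooth pseudoisotopies of $\Sigma$, and $\tau:P^s(\Sigma)\ra DIFF(\Sigma)$ is restriction to the top.

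\head{Theorem A.} {\it Let $Y$ be a totally geodesic submanifold of a closed negatively curved $n$-manifold $M$, $n\geq5$, and let $k\geq1$. Suppose that the boundary of $[\psi]\in\pi_{k+1}(TOP(\Sigma),DIFF(\Sigma))$ lies in $\tau_*\pi_kP^s(\Sigma)$. Then there is $R$ such that for every finite cover $N$ that is $R$-wide along $Y$ there is $a\in\cK_k(N)$ with}
$$\cV_*(a)=\iota_\Sigma\,\fs[\psi].$$

Let $n\geq6$ be even. Call an integer $q$ with $1\leq q\leq n$ {\it admissible} if $\pi_jDIFF_\p(\D^{n-1})\otimes\Q$ is nonzero for $j=q$, and is zero for all $j<q$ with $q-j$ odd. For instance $q=1$ is admissible when $n=6$, and so is every $q\equiv3$ mod 4 with $q\leq n-7$ (see Section 1.5). Put $b(n)=\min\{n-2,\frac{3n}{2}-7\}$.

\head{Theorem B.} {\it Let $n\geq6$ be even and let $q$ be admissible. For closed oriented negatively curved $n$-manifolds $N$ there are homomorphisms
$$\kappa:H_k(\To(N);\Q)\longrightarrow H_{k-q}(N;\Q),$$
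which we apply to homotopy classes through the Hurewicz map, with the following properties.
\begin{enumerate}
\item[(i)] If $\pi:N'\ra N$ is a finite cover and $a'\in\cK_k(N')$ is obtained from $a\in\cK_k(N)$ by lifting metrics, then $\pi_*\kappa(a')=\deg(\pi)\,\kappa(a)$.
\item[(ii)] Let $Y$ be a $d$-dimensional totally geodesic submanifold of a closed oriented negatively curved $n$-manifold $M$. Assume that $TM|_Y$ and the normal bundle of $Y$ are trivial, and that $k=q+d\leq b(n)$. Then there is $R$ such that for every finite cover $N$ that is $R$-wide along $Y$ there are $a\in\cK_k(N)$ and a rational number $\lambda\neq0$ with $\kappa(a)=\lambda[Y]$.
\end{enumerate}}

For odd $n$ we use Kontsevich's space $\cA_i=\cA_i^{even}$ of trivalent graphs with $2i$ vertices (see \cite{BW}). It is nonzero for $i=2$.

\head{Theorem C.} {\it Let $M$ be a closed oriented negatively curved manifold of odd dimension $n\geq5$ whose rational Pontryagin classes vanish. Let $i\geq2$, $k=i(n-4)-1$, and let $Y$ be a point of $M$. Then there is $R$ such that $\cK_k(N)$ has rank at least $\dim\cA_i$ for every finite cover $N$ that is $R$-wide along $Y$.}

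\head{Addendum to Theorems A, B and C.} {\it If $M$ is hyperbolic and $\epsilon>0$, the classes can be represented by families of metrics with sectional curvatures in $(-1-\epsilon,-1+\epsilon)$. The number $R$ then depends also on $\epsilon$.}

\medskip
Taking $Y$ to be a point in Theorem B, and using (i), we get the following statement, which includes degrees in the stable range.

\head{Corollary.} {\it Let $k\equiv3$ mod 4 and let $n\geq k+7$ be even. Every closed negatively curved $n$-manifold with residually finite fundamental group has a finite cover $N$ such that $\mo(N')\ra\To(N')$ is nonzero on $\pi_k(\ )\otimes\Q$ and on $H_k(\ ;\Q)$, for all finite covers $N'$ of $N$.}

\head{Remarks.}

\noindent{\bf 1.} The identification of tangent spheres through the sphere at infinity was applied to negatively curved bundles by Farrell and Gogolev \cite{FG}. A bundle equivalent to $\cF(M)$ appears in \cite{BFJ1}. There smoothing invariants of negatively curved bundles are lifted to it, in order to prove a vanishing theorem for $n$ odd. What is new here is the computation of this kind of invariant on explicit families, which shows that it can be nonzero on smoothly trivial bundles.

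\noindent{\bf 2.} Our families of metrics are modeled on the map $\Omega_\gamma$ of \cite{FO3}, and the warping used for the Addendum is that of Farrell and Jones \cite{FJ}. Section 6 gives another warping, which works in variable curvature. In \cite{FO3} the other lifts of the tube are dealt with by a transfer argument that requires torsion classes. We use instead the local contractibility of $TOP(\bS^{n-1})$.

\noindent{\bf 3.} We prove nothing new for $k=0$, which is treated in \cite{FO3}, or for $n\leq4$. As in \cite{FO3}, we have to pass to finite covers.

\section*{Section 1. Preliminaries.}

\subsection*{1.1. Directions.}

Let $\overline H=H\cup\p_\infty H$ be the compactification of $(H,g)$. Fix $C\geq1$ and consider negatively curved metrics $h$ on $H$ with $C^{-1}g\leq h\leq Cg$. Their geodesics are uniform quasi-geodesics for $g$. By the Morse Lemma (\cite{BH}, III.H.1.7) there is $D=D(g,C)$ such that each $h$-geodesic segment or ray is within Hausdorff distance $D$ of the $g$-geodesic with the same endpoints.

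For $p\in H$ and $z\in\overline H\setminus\{p\}$ there is a unique $h$-geodesic from $p$ to $z$. We call its initial direction in $S_p$ the {\it $h$-direction of $z$}. It depends continuously on $(h,p,z)$, for smooth convergence of $h$ on compact sets. Indeed, a limit of such geodesics stays within distance $D$ of the limiting $g$-geodesic, so it has the expected endpoint. In particular, taking $h$-directions is a homeomorphism $\p_\infty H\ra S_p$.

\head{Lemma 1.1.1.} {\it Given $\epsilon>0$ there is $L=L(g,C,\epsilon)$ with the following property. If $z$ lies on the $h$-ray from $p$ to $\zeta\in\p_\infty H$ and $d_g(p,z)\geq L$, then the $g$-directions of $z$ and $\zeta$ at $p$ make an angle at most $\epsilon$.}

\head{Proof.} The point $z$ is within distance $D$ of the $g$-ray from $p$ to $\zeta$. For $L>D$, comparison with the Euclidean plane bounds the angle by $\arcsin(D/L)$. This proves the Lemma.

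\subsection*{1.2. The visual map.}

A homeomorphism $A$ from $S_p$ onto the unit sphere of any Euclidean space defines a point $[A]\in\cF_p$.

Let $h\in\mo(M)$ and let $f:M\ra M$ be homotopic to the identity. Since $\pi_1M$ is centerless, $f$ has a unique lift $\tilde f$ commuting with $\pi_1M$. For $p\in H$ send the $g$-direction of $\zeta\in\p_\infty H$ at $p$ to the $h$-direction of $\zeta$ at $\tilde f(p)$, regarded as a point of the $h$-unit sphere. These homeomorphisms are $\pi_1M$-equivariant. They define a section $\cV(h,f)\in\Gamma(M)$, which is continuous in $(h,f)$. For $\varphi\in DIFF_0(M)$ the lift $\tilde\varphi$ acts trivially on $\p_\infty H$, so $\cV(\lambda\varphi_*h,\varphi f)=\cV(h,f)$ for all $\lambda>0$.

Let $f_h:(M,g)\ra(M,h)$ be the harmonic map homotopic to the identity. It exists \cite{ES}, is unique \cite{Ha}, and is continuous in $h$ \cite{Sa}, \cite{EL}. Uniqueness gives $f_{\lambda\varphi_*h}=\varphi f_h$ and $f_g=1_M$. Hence $\cV[h]=\cV(h,f_h)$ is a well defined, continuous, based map $\To(M)\ra\Gamma(M)$.

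On $\mo(M)$ there is a simpler description. Define $V_{h,p}\in TOP(S_p)$ by
$$V_{h,p}(\mbox{$g$-direction of }\zeta)=\mbox{$h$-direction of }\zeta,\qquad\zeta\in\p_\infty H.$$

\head{Lemma 1.2.1.} {\it The composite $\mo(M)\ra\To(M)\ra\Gamma(M)$ is based homotopic to $h\mapsto[V_h]$.}

\head{Proof.} Deform $\tilde f_h$ to the identity along $g$-geodesics. Then deform the inner product that makes the target sphere round linearly from $h$ to $g$. Both deformations are stationary for $h=g$. This proves the Lemma.

\subsection*{1.3. Homeomorphisms of spheres.}

For a self homeomorphism $B$ of a round sphere put $\|B\|=\sup_vd(Bv,v)$. Then $\|B^{-1}\|=\|B\|$ and $\|BB'\|\leq\|B\|+\|B'\|$.

\head{Lemma 1.3.1.} {\it There is $\epsilon_0=\epsilon_0(n,m)>0$ with the following property. Let $B$ be a topological automorphism of an orthogonal $\bS^{n-1}$-bundle over a finite complex $X$ of dimension at most $m$. If $B$ is the identity over a subcomplex $X_0$ and $\|B\|<\epsilon_0$ on each fiber, then $B$ is homotopic to the identity through automorphisms, relative to $X_0$.}

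\head{Proof.} The sets $G(\epsilon)=\{B\in TOP(\bS^{n-1}):\|B\|<\epsilon\}$ are invariant under conjugation by $O(n)$. The group $TOP(\bS^{n-1})$ is locally contractible, by \v Cernavski\u\i\ and Edwards--Kirby \cite{EK}. So there are $\epsilon_0<\dots<\epsilon_{m+1}$ such that each inclusion $G(\epsilon_i)\subset G(\epsilon_{i+1})$ is nullhomotopic. Suppose that $B$ takes values in $G(\epsilon_i)$ and is the identity over $X_0$ and the $(i-1)$-skeleton. Each remaining $i$-cell gives an element of $\pi_iG(\epsilon_i)$, which dies in $G(\epsilon_{i+1})$. Extend these nullhomotopies over $X$, in the bundle with fiber $G(\epsilon_{i+1})$, and continue by induction. This proves the Lemma.

\medskip
Let $A$ be a homeomorphism between round spheres which is {\it smooth near} a point $\nu$. By this we mean that $A$ is a diffeomorphism on a neighborhood of $\nu$. For a compact family we require neighborhoods of uniform size, on which the maps vary continuously in the smooth topology.

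Use stereographic coordinates centered at $\nu$ and at $A(\nu)$. As $s$ decreases from 1 to 0, the homeomorphisms $A_s(y)=s^{-1}A(sy)$ converge to the linear map $DA(0)$. The convergence is uniform on compact subsets of $\R^{n-1}$, and therefore, the maps being homeomorphisms, on the whole sphere. Follow this path by the straight segment from $DA(0)$ to the orthogonal factor of its polar decomposition. We call the whole path the {\it zoom} of $A$ at $\nu$.

The zoom ends at an isometry, and it is constant if $A$ is an isometry. It consists of maps that are smooth near $\nu$, it is continuous in families, and it commutes with composition with isometries. In particular it gives a path from $[A]$ to $*$.

\head{Lemma 1.3.2.} {\it Suppose that $A\in TOP(S_p)$ is the identity on the hemisphere centered at $\nu$. Then its zoom ends at the identity, and $\|A_s\|\leq\|A\|$.}

\head{Proof.} We have $DA(0)=1$. The map $A$ is supported in the opposite hemisphere $|y|\geq1$, and $A_s$ is the conjugate of $A$ by $y\mapsto y/s$. On that hemisphere this map does not increase spherical distances. This proves the Lemma.

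\subsection*{1.4. Smoothing theory.}

Let $\Sigma$ be a closed Riemannian $(n-1)$-manifold. Let $S_\theta$ be the unit sphere of $T_\theta\Sigma\oplus\R$ and put $\nu=(0,1)$. Stereographic projection identifies $(S_\theta,\nu)$ with $(T_\theta\Sigma\cup\infty,0)$. When $\Sigma=\p U_{1/2}$, the vector $\nu$ is the outward normal $\p_t$.

A class $[\psi]\in\pi_{k+1}(TOP(\Sigma),DIFF(\Sigma))$ is represented by homeomorphisms $\psi_y$, $y\in\D^{k+1}$, that restrict to a based map $\bS^k\ra DIFF(\Sigma)$. A {\it model} for $\psi$ is a continuous family of homeomorphisms $A_{y,\theta}$, from $S_\theta$ onto the fibers of an orthogonal sphere bundle over $\D^{k+1}\times\Sigma$, such that near $\nu$
$$A_{y,\theta}=\chi_{y,\theta}\circ\psi_y\circ\beta_\theta .$$
Here $\beta_\theta$ and $\chi_{y,\theta}$ are continuous families of local diffeomorphisms, defined on uniform neighborhoods of $\nu$ and $\psi_y(\theta)$. We require that $\beta_\theta(\nu)=\theta$, and that the automorphism $D\beta_\theta(\nu)$ of $T\Sigma$ be homotopic to the identity. The sections $\theta\mapsto[A_{y,\theta}]$ give a map $\D^{k+1}\ra\Gamma(\Sigma)$. For $y\in\bS^k$ the zoom at $\nu$ joins them to $*$. Together these define an element $\fs[\psi]\in\pi_{k+1}\Gamma(\Sigma)$.

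\head{Lemma 1.4.1.} {\it Models exist, and $\fs[\psi]$ does not depend on the model.}

\head{Proof.} By the Kister--Mazur theorem \cite{Ki}, the germs $\exp_{\psi_y(\theta)}^{-1}\psi_y\exp_\theta$ are represented by a family of homeomorphisms $T_\theta\Sigma\ra T_{\psi_y(\theta)}\Sigma$. Their one point compactifications form a model.

A homotopy of models does not change the class. Given a model, precompose it with a homotopy of linear automorphisms of $T\Sigma$ to arrange $D\beta_\theta(\nu)=1$. Cutting off $\beta_\theta^{-1}\exp_\theta$ near $0$ then gives diffeomorphisms of $S_\theta$ that are $C^1$-close to the identity. Precomposing with the straight line isotopy from the identity to these, we arrange $\beta_\theta=\exp_\theta$. If $A$ and $A'$ are two models with the same $\beta$, then $A'A^{-1}=\chi'\chi^{-1}$ is smooth near $A(\nu)$. Its zoom, composed with $A$, is a homotopy of models from $A'$ to $OA$, where $O$ is a family of isometries. Finally, $OA$ and $A$ give the same class. This proves the Lemma.

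\medskip
The first model in this proof is the topological derivative of $\psi$, and the zoom is the usual deformation of a smooth germ to its derivative. Also, one point compactification gives a weak equivalence $O(n-1)\backslash TOP(\R^{n-1},0)\ra\cF$, because $O(n)$ is transitive on $\bS^{n-1}$. Thus $\fs$ is the classical comparison map of smoothing theory. We use the following results of Morlet, Burghelea--Lashof (\cite{BL}, Theorem 4.2) and Kirby--Siebenmann (\cite{KS}, Essay V). See also Section 2.1 of \cite{BFJ1}.

\begin{enumerate}
\item[{\bf S1.}] Let $X$ be a compact smooth manifold of dimension $m\geq5$ and let $j\geq1$. The comparison map is an isomorphism from $\pi_j(TOP_\p(X),DIFF_\p(X))$ to $\pi_j$ of the space of sections, trivial on $\p X$, of the associated $TOP(m)/O(m)$-bundle. In particular $\fs$ is an isomorphism for $n\geq6$.
\item[{\bf S2.}] Let $\phi:\bS^k\ra DIFF_\p(\D^{n-1})$, where $\D^{n-1}\subset\Sigma$, and let $\psi$ be its Alexander nullhomotopy, extended by the identity. Then $\fs[\psi]$ is represented by sections supported in $\D^{n-1}$. These give the Morlet class $\mu[\phi]\in\pi_{n+k}\cF$. The homomorphism $\mu$ is defined for all $n$, and is an isomorphism for $n\geq6$.
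\item[{\bf S3.}] For $m\geq5$ the space $TOP(m)/O(m)$ is simply connected, and its homotopy groups are finite in degrees at most $m+1$.
\end{enumerate}

\subsection*{1.5. Diffeomorphisms of discs.}

We need the following rational computations.

\begin{enumerate}
\item[{\bf D1.}] For even $n\geq6$ and $1\leq j\leq b(n)$ we have $\pi_jBDIFF_\p(\D^n)\otimes\Q=0$. For even $n\geq10$ and $0\leq j\leq n-7$, the group $\pi_jDIFF_\p(\D^{n-1})\otimes\Q$ is $\Q$ if $j\equiv3$ mod 4, and is zero otherwise. For $j\ll n$ this is due to Farrell and Hsiang \cite{FH}. The ranges given here follow from Theorem A of Krannich and Randal-Williams \cite{KR}.
\item[{\bf D2.}] The groups $\pi_1DIFF_\p(\D^5)\otimes\Q$ and $\pi_3DIFF_\p(\D^7)\otimes\Q$ are nonzero. This is due to Watanabe \cite{W1}; see also Theorem 1.1 of \cite{BW}.
\item[{\bf D3.}] Let $n\geq5$ be odd, $i\geq2$ and $k=i(n-4)-1$. There are $\dim\cA_i$ elements of $\pi_kDIFF_\p(\D^{n-1})$ that lift to $\pi_kP^s(\D^{n-1})$ and whose Morlet classes are independent in $\pi_{n+k}\cF\otimes\Q$. These are Watanabe's graph classes \cite{W2}, and the lifts are due to Botvinnik and Watanabe (\cite{BW}, Theorems 1.1 and 1.3). For $n\geq7$ the statement about Morlet classes follows from S2. For $n=5$ it follows from the theorem of Lin and Xie (\cite{LX}, Theorem 1.4) that the invariants detecting these elements factor through $\pi_{i+4}TOP(4)\otimes\Q$, which equals $\pi_{i+4}\cF\otimes\Q$.
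\end{enumerate}

The least $q$ with $\pi_qDIFF_\p(\D^{n-1})\otimes\Q\neq0$ is positive, by S2 and S3. So D2 shows that $q=1$ is admissible for $n=6$, and that some $q\leq3$ is admissible for $n=8$. By D1, for even $n\geq10$ every $q\equiv3$ mod 4 with $q\leq n-7$ is admissible.

\section*{Section 2. Proof of Theorem A.}

\subsection*{2.1. The metrics $g_x$.}

We denote the base point of $\bS^k$ by $x_0$, and the distance to $Y$ in $(Q,g)$ by $t$. After a homotopy of $\psi$ we may assume that $\psi_x=\tau\Phi_x$ for $x\in\bS^k$, where $\Phi:\bS^k\ra P^s(\Sigma)$ satisfies $\Phi_x=1$ for $x$ near $x_0$. We may also assume that the $\Phi_x$ are products on fixed collars of the two ends.

\head{Proposition 2.1.1.} {\it There are $r>1$ and a continuous family $g_x$, $x\in\bS^k$, of negatively curved metrics on $Q$ such that
\begin{enumerate}
\item[1.] $g_{x_0}=g$,
\item[2.] $g_x=g$ where $t\leq1$ or $t\geq r$,
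\item[3.] $\exp^{g_x}(T\psi_x(\theta))=\exp^g(T\theta)$ for all $\theta\in\Sigma$ and $T\geq r$.
\end{enumerate}
If $g$ is hyperbolic, the sectional curvatures can be taken as close to $-1$ as we wish.}

\medskip
The proof is given in Section 6. If $N$ is $R$-wide along $Y$ and $R>r$, let $\bar g_x$ be the metric on $N$ equal to $g_x$ on $U_r$ and to $g$ elsewhere. This family defines an element of $\cK_k(N)$. Write $V_{x,p}$ for $V_{\bar g_x,p}$. By Lemma 1.2.1, it is enough to show that $x\mapsto[V_x]$ represents $\pm\iota_\Sigma\fs[\psi]$ when $R$ is large.

The lifts of $g_x$ and of $\bar g_x$ to $H$ lie between $C^{-1}g$ and $Cg$. The constant $C$ is determined on the compact set $\bS^k\times U_r$, so it {\it does not depend on $N$}. Choose $\epsilon>0$ with $3\epsilon<\epsilon_0(n,n+k)$, let $L=L(g,C,\epsilon)$ be given by Lemma 1.1.1, and put
$$r'=r+L+1,\qquad R=r'+L.$$
From now on $N$ is $R$-wide along $Y$.

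\subsection*{2.2. The maps $W^T$.}

We work in $H$, with $g_x$ lifted from $Q$. Let $\tilde U_T$ be the closed $T$-neighborhood of $\tilde Y$ for $g$. By Proposition 2.1.1, $\tilde Y$ is totally geodesic for $g_x$, and $\tilde U_T$ is also its $T$-neighborhood for $g_x$ when $T\leq1$ or $T\geq r$.

Let $\tilde\Sigma$ be the unit normal bundle of $\tilde Y$. Put $\hat\Sigma=\tilde\Sigma\cup\p_\infty\tilde Y$, topologized as the closure of $\p\tilde U_1$ in $\overline H$. (If $Y$ is a point, then $\hat\Sigma=\Sigma$.) Lift the family $\psi_y$ to $\tilde\Sigma$, starting with the identity at $x_0$. The lifts commute with $\Lambda_Y$, so they move points a uniformly bounded distance. They therefore extend, by the identity on $\p_\infty\tilde Y$, to a continuous family $\hat\psi_y\in TOP(\hat\Sigma)$, $y\in\D^{k+1}$. Since $\bS^k$ is connected, item 3 of Proposition 2.1.1 holds in $H$ with $\hat\psi_x$ in place of $\psi_x$.

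Let $p\in H$ be at $g_x$-distance less than $T$ from $\tilde Y$. Define
$$E^T_{x,p}:\hat\Sigma\longrightarrow S_p$$
by sending $\theta\in\tilde\Sigma$ to the $g_x$-direction of $\exp^{g_x}(T\theta)$, and $\zeta\in\p_\infty\tilde Y$ to the $g_x$-direction of $\zeta$. By Section 1.1 this is continuous in all variables.

The $g_x$-distance to $\tilde Y$ is convex along each $g_x$-ray from $p$. If it is bounded, it is nonincreasing and the ray ends in $\p_\infty\tilde Y$. Otherwise the ray crosses the level $T$ exactly once, and transversally. Hence $E^T_{x,p}$ is a homeomorphism, and it restricts to a diffeomorphism from $\tilde\Sigma$ onto an open set. Define
$$W^T_{x,p}=E^T_{x,p}\circ\hat\psi_x\circ(E^T_{x_0,p})^{-1}\in TOP(S_p).$$
We use this when $T=R$ and $t(p)<R$, and when $t(p)\leq1$ and $T>t(p)$. For $t(p)\leq1/2$ and $y\in\D^{k+1}$ define also
$$A_{y,p}=E^1_{x_0,p}\circ\hat\psi_y\circ(E^1_{x_0,p})^{-1}\in TOP(S_p).$$
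These maps are $\Lambda_Y$-equivariant, so we can regard $p$ as a point of $U_R\subset N$. They are the identity when $x=x_0$ or $y=x_0$.

\head{Lemma 2.2.1.} {\it
\begin{enumerate}
\item[1.] For $z\in\p\tilde U_R\cup\p_\infty\tilde Y$, the map $W^R_{x,p}$ sends the $g$-direction of $z$ to the $g_x$-direction of $z$.
\item[2.] If $t(p)\geq r$, then $W^R_{x,p}$ is the identity on the hemisphere centered at $\p_t$.
\item[3.] If $t(p)>0$, then $W^T_{x,p}$ is smooth near $\p_t$, uniformly in compact families.
\item[4.] If $t(p)\leq1/2$, then $W^1_{x,p}=A_{x,p}$.
\item[5.] The maps $A_{y,p}$, for $p\in\p U_{1/2}=\Sigma$, form a model for $\psi$.
\end{enumerate}}

\noindent{\bf Proof.} Item 1 is a restatement of item 3 of Proposition 2.1.1. Along a $g$-ray that starts in the hemisphere centered at $\p_t$, the convex function $t$ is nondecreasing. If $t(p)\geq r$ the ray is therefore a $g_x$-ray too, and item 2 follows from item 1.

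If $p=(\theta,t)$, then $(E^T_{x_0,p})^{-1}(\p_t)=\theta\in\tilde\Sigma$. For $x\in\bS^k$ the map $\hat\psi_x$ is a diffeomorphism on $\tilde\Sigma$. This gives item 3. The set $\tilde U_1$ is convex for $g$ and for $g_x$, and the two metrics agree on it. So $E^1_{x,p}=E^1_{x_0,p}$, which gives item 4.

For item 5 let $p=(\theta,1/2)$. Take $\beta_\theta$ to be $(E^1_{x_0,p})^{-1}$ near $\p_t$, and $\chi_{y,\theta}$ to be $E^1_{x_0,p}$ near $\hat\psi_y(\theta)$, both read in $\Sigma$ through the covering $\tilde\Sigma\ra\Sigma$. For $0<\ell\leq1/2$, the derivative of $E^{1/2+\ell}_{x_0,p}$ at $\theta$ is an automorphism of $T_\theta\Sigma=\p_t^\perp$. Multiplied by $\ell$, it tends to the identity as $\ell\ra0$. Hence $D\beta_\theta(\p_t)$ is homotopic to the identity. This proves the Lemma.

\head{Lemma 2.2.2.} {\it For all $x\in\bS^k$:
\begin{enumerate}
\item[1.] $\|V_{x,p}\|\leq\epsilon$ if $p\in N$ is not in the interior of $U_{r+L}$,
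\item[2.] $\|V_{x,p}^{-1}W^R_{x,p}\|\leq\epsilon$ if $p\in U_{r'}$.
\end{enumerate}}

\noindent{\bf Proof.} Let $v\in S_p$ and let $\gamma$ be the $\bar g_x$-ray in $H$ with direction $v$. Then $V_{x,p}^{-1}(v)$ is the $g$-direction of $\gamma(\infty)$.

In case 1, the distance in $N$ from $p$ to $U_r$ is at least $L$. So $\gamma|_{[0,L]}$ is a $g$-geodesic, and $v$ is the $g$-direction of $\gamma(L)$. Lemma 1.1.1 gives $d(V_{x,p}^{-1}v,v)\leq\epsilon$.

In case 2, note that the lifts of $\bar g_x$ and $g_x$ agree on $\tilde U_R$. If $\gamma$ never reaches $\p\tilde U_R$, it is a $g_x$-ray ending in $\p_\infty\tilde Y$, and $(W^R_{x,p})^{-1}v=V_{x,p}^{-1}v$. Otherwise let $z$ be its first point on $\p\tilde U_R$. By Lemma 2.2.1, $(W^R_{x,p})^{-1}v$ is the $g$-direction of $z$. Since $d_g(p,z)\geq R-r'=L$, Lemma 1.1.1 gives $d(V_{x,p}^{-1}v,(W^R_{x,p})^{-1}v)\leq\epsilon$. This holds for all $v$, which proves the Lemma.

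\subsection*{2.3. Completion of the proof of Theorem A.}

We deform the map $x\mapsto[V_x]$ in four steps. Each deformation is stationary at $x_0$.

\head{First deformation.} On the shell $r+L\leq t\leq r'$ both parts of Lemma 2.2.2 apply, so $\|W^R\|\leq2\epsilon$ there. Define $W'_{x,p}$ to be $W^R_{x,p}$ on $U_{r+L}$, and the identity outside $U_{r'}$. On the shell let it be the zoom $(W^R_{x,p})_s$ at $\p_t$, with $s=r'-t(p)$. By Lemma 1.3.2 and item 2 of Lemma 2.2.1, $W'$ is continuous, and on the shell it satisfies $\|W'\|\leq2\epsilon$ and is the identity near $\p_t$.

It follows that $\|V^{-1}W'\|\leq3\epsilon$ over all of $\bS^k\times N$. By Lemma 1.3.1, $V^{-1}W'$ is homotopic to the identity relative to $\{x_0\}\times N$. Hence $V$ is homotopic to $W'$.

\head{Second deformation.} Let $T(t)$ equal 1 on $[0,1/2]$ and increase linearly to $R$ on $[1/2,1]$. Then $T(t)>t$. On $U_1$ deform $W'_{x,p}=W^R_{x,p}$ through the maps
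$$W_{x,p}^{(1-s)R+sT(t(p))},\qquad 0\leq s\leq1.$$
This is stationary on $\p U_1$. The result $W''$ equals $A_x$ on $U_{1/2}$ and is the identity where $t\geq r'$. On $\Sigma\times[1/2,r']$ it is smooth near $\p_t$.

\head{Third deformation.} Identify the spheres $S_p$ along each radial line by $g$-parallel transport, which preserves $\p_t$. Then the restriction of $[W''_x]$ to $\Sigma\times[1/2,r']$ is a path in $\Gamma(\Sigma)$ from $[A_x]|_\Sigma$ to $*$. Applying the zoom at $\p_t$ at every point of this path gives a map of a square into $\Gamma(\Sigma)$. This map is constantly $*$ on the side where the zoom ends and on the side $t=r'$. So the other two sides are homotopic relative to their endpoints, continuously in $x$. We may therefore replace $[W''_x]$ on $\Sigma\times[1/2,r']$ by the zoom of $[A_x]|_\Sigma$.

\head{Fourth deformation.} Put $y(x,s)=(1-s)x_0+sx\in\D^{k+1}$. For $0\leq\sigma\leq1$ define a section over $N$ as follows. On $U_{1/2}$ it is $[A_{y(x,\sigma)}]$. On $\Sigma\times[1/2,r']$ it is the path $[A_{y(x,s)}]|_\Sigma$, $\sigma\leq s\leq1$, followed by the zoom of $[A_x]|_\Sigma$. Elsewhere it is $*$.

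For $\sigma=1$ this is the result of the third deformation. For $\sigma=0$ it is supported in $\Sigma\times[1/2,r']$, where it is a based map $\bS^k\ra\Omega\Gamma(\Sigma)$. Now $y(x,s)$ identifies the reduced cone on $\bS^k$ with $\D^{k+1}$. So the adjoint of this map is $y\mapsto[A_y]|_\Sigma$, completed along $\bS^k$ by the zoom. By item 5 of Lemma 2.2.1 and Lemma 1.4.1, it represents $\pm\fs[\psi]$.

Thus $x\mapsto[V_x]$ represents $\pm\iota_\Sigma\fs[\psi]$. We take $a$ to be the class of $\bar g_x$ or its inverse. This proves Theorem A. The last sentence of Proposition 2.1.1 gives the Addendum for Theorem A. It gives it for Theorems B and C as well, since their classes come from Theorem A.

\section*{Section 3. Proof of Theorem B.}

In this section homology and cohomology have rational coefficients. Let $\cF_{SO}\ra BSO(n)$ be the universal bundle with fiber $\cF$. The base point of $\cF$ gives a section, which we identify with $BSO(n)$.

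\head{Lemma 3.1.} {\it If $q$ is admissible, there are $\alpha\in\pi_{n+q}\cF$ and $c\in H^{n+q}(\cF_{SO},BSO(n))$ with $\langle c,\alpha\rangle\neq0$.}

\head{Proof.} By S3, $\cF$ is simply connected and rationally $n$-connected. Hence $\pi_j\cF\otimes\Q\cong\tilde H_j(\cF)$ for $j\leq2n$. By S2 and admissibility, some class in $H^{n+q}(\cF)$ is nonzero on some $\alpha$, and $\tilde H^j(\cF)=0$ when $j<n+q$ and $n+q-j$ is odd.

The Serre spectral sequence of the pair has $E_2^{i,j}=H^i(BSO(n))\otimes\tilde H^j(\cF)$. The differentials leaving $E^{0,n+q}$ land in $E^{i,n+q+1-i}$, $i\geq2$. For $i$ odd this group vanishes because $H^i(BSO(n))=0$. For $i$ even it vanishes by the previous paragraph. So the class extends. This proves the Lemma.

\head{Lemma 3.2.} {\it Let $n\geq6$ be even and $1\leq k\leq b(n)$. Every $[\psi]\in\pi_{k+1}(TOP(\Sigma),DIFF(\Sigma))$ has a multiple $m[\psi]$, $m\geq1$, whose boundary lies in $\tau_*\pi_kP^s(\Sigma)$.}

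\head{Proof.} The fibration $\tau$ has fiber $DIFF_\p(\Sigma\times I)$. Its connecting map
$$\pi_kDIFF(\Sigma)\longrightarrow\pi_{k-1}DIFF_\p(\Sigma\times I)$$
sends a family of loops of diffeomorphisms to the family of their traces. The traces of $\psi|_{\bS^k}$ are nullhomotopic in $TOP_\p(\Sigma\times I)$, by means of the traces of $\psi$. So the obstruction to lifting $\psi|_{\bS^k}$ comes from $\pi_k(TOP_\p(\Sigma\times I),DIFF_\p(\Sigma\times I))$.

By S1 and induction over cells, this last group is obtained by finitely many extensions from subquotients of the groups $\pi_j(TOP(n)/O(n))$, $j\leq n+k$. These are finite for $j\leq n+1$, by S3. For larger $j$ they equal $\pi_{j-n}BDIFF_\p(\D^n)$, which is torsion by D1. Hence the obstruction has finite order. This proves the Lemma.

\medskip
We now define $\kappa$. For $N$ oriented, $c$ pulls back to a class $c_N\in H^{n+q}(\cF(N),N)$. Let $ev:\Gamma(N)\times N\ra\cF(N)$ be the evaluation map. For $z\in H_k(\To(N))$, the slant product of $ev^*c_N$ with $\cV_*z$ lies in $H^{n+q-k}(N)$. Let $\kappa(z)\in H_{k-q}(N)$ be its Poincar\'e dual.

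For a finite cover $\pi:N'\ra N$, the maps $V_{\pi^*h}$ are the pullbacks of the maps $V_h$, and $c_{N'}$ is the pullback of $c_N$. By Lemma 1.2.1, $\kappa(a')$ is therefore the transfer of $\kappa(a)$. This proves (i).

For (ii), write $\Sigma=Y\times\bS^{n-d-1}$ and choose a disc $\D^{n-d-1}\subset\bS^{n-d-1}$. An oriented orthonormal framing of $TM|_Y$ trivializes the bundle with fiber $\cF$ over $Y\times\D^{n-d-1}$. Since $(k+1)+(n-d-1)=n+q$, we can represent $\alpha$ by a map
$$(\D^{k+1}\times\D^{n-d-1},\p)\longrightarrow(\cF,*).$$
Make this map constant in the $Y$ direction and extend it by $*$. We get $\xi\in\pi_{k+1}\Gamma(\Sigma)$. By S1, $\xi=\fs[\psi]$ for some $\psi$. Lemma 3.2 and Theorem A give $m\geq1$ and $R$ such that, for $N$ that is $R$-wide along $Y$, some $a\in\cK_k(N)$ has $\cV_*a=m\,\iota_\Sigma\xi$.

The class $\iota_\Sigma\xi$ is represented by a map $\bS^k\times N\ra\cF(N)$ supported over a tubular neighborhood $Y\times\D^{n-d}$ of a parallel copy of $Y$. In our trivialization it is the composite
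$$\bS^k\times Y\times\D^{n-d}\longrightarrow\bS^k\wedge(\D^{n-d}/\p)=\bS^{n+q}\stackrel{\pm\alpha}{\longrightarrow}\cF .$$
So it pulls $c_N$ back to $\pm\langle c,\alpha\rangle$ times the product of the generator of $H^k(\bS^k)$ with the Thom class of that copy of $Y$. Therefore $\kappa(a)=\pm m\langle c,\alpha\rangle[Y]$. This proves Theorem B.

\section*{Section 4. Proof of Theorem C.}

For a disc $\D^n\subset N$ let $\iota:\pi_{n+k}\cF\ra\pi_k\Gamma(N)$ be the homomorphism given by extending sections by $*$.

\head{Lemma 4.1.} {\it Let $N$ be closed and oriented, of odd dimension $n$, with vanishing rational Pontryagin classes. For $k\geq1$ the kernel of $\iota$ is a torsion group.}

\head{Proof.} Let $\pi:P\ra N$ be the bundle of oriented orthonormal frames. Since $n$ is odd, $H^*(SO(n);\Q)$ is generated by classes that transgress to the Pontryagin classes. These generators therefore extend over $P$, and $\pi^*$ is rationally injective by the Leray--Hirsch theorem.

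Let $\alpha\in\pi_{n+k}\cF=\pi_n\Omega^k\cF$ have infinite order. The rational Hurewicz map of a loop space is injective \cite{MM}, so there is $z\in H^n(\Omega^k\cF;\Q)$ with $\langle z,\alpha\rangle\neq0$.

Sections of $\cF(N)$ are equivariant maps $P\ra\cF$. Thus $\iota\alpha$ gives a map $f:P\ra\Omega^k\cF$, which is nullhomotopic if $\iota\alpha=0$. This map is constant outside $P|_{\D^n}=\D^n\times SO(n)$, and on $\D^n\times\{1\}$ it represents $\alpha$. The group $H^n((\D^n,\p)\times SO(n);\Q)$ is spanned by the pullback of the orientation class of $\D^n$. So $f^*z=\pm\langle z,\alpha\rangle\,\pi^*o_N$, where $o_N$ is the orientation class of $N$. This is nonzero, which proves the Lemma.

\medskip
Now $Y$ is a point and $\Sigma=\bS^{n-1}$. Let $\phi_1,\dots,\phi_m$, $m=\dim\cA_i$, be the families given by D3. Extend them, and their pseudoisotopies, by the identity from a disc $\D^{n-1}\subset\Sigma$. Their Alexander nullhomotopies $\psi_j$ then satisfy the hypothesis of Theorem A. By S2 we have $\iota_\Sigma\fs[\psi_j]=\pm\iota\mu[\phi_j]$, for the disc $\D^n=\D^{n-1}\times I$ in the collar of $\Sigma$.

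Let $R$ be the largest of the constants that Theorem A gives for the $\psi_j$. If $N$ is $R$-wide along $Y$, then $\cV_*\cK_k(N)$ contains all the $\iota\mu[\phi_j]$. By D3 and Lemma 4.1 these generate a copy of $\Z^m$. This proves Theorem C.

\section*{Section 5. Proof of the Main Theorem.}

To prove (2), pass first to an oriented cover and take $Y$ to be a point. Residual finiteness provides covers that are $R$-wide along $Y$ for every $R$. For $n$ odd apply Theorem C with $i=2$. For $n$ even apply Theorem B with the least admissible $q$. By Section 1.5 this $q$ has the stated value, and $q\leq b(n)$.

Closed hyperbolic manifolds exist in all dimensions, have residually finite fundamental groups, and have zero Pontryagin forms. So (2) contains the cases $k=1,3$ of (1). For the other cases we need the following Lemma. It rests on the cycles of Millson and Raghunathan \cite{MR}. The use of the commensurator follows Agol \cite{Ag} and Venkataramana \cite{Ve}.

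\head{Lemma 5.1.} {\it Let $1\leq d\leq n-2$ and $m\geq1$. There is a closed oriented hyperbolic $n$-manifold $M$ with $d$-dimensional totally geodesic submanifolds $Y_1,\dots,Y_m$ such that the $[Y_j]$ are independent in $H_d(M;\Q)$, each $\Lambda_{Y_j}$ is separable, and each $TM|_{Y_j}$ and each normal bundle is trivial.}

\head{Proof.} Let $K=\Q(\sqrt2)$, and let $G$ be the identity component of the real orthogonal group of the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. The matrices in $G$ with entries in $\Z[\sqrt2]$ form a cocompact lattice $\Lambda_0$. It is commensurated by the dense subgroup $G_K$.

A $K$-subspace $E$ of signature $(d,1)$ determines a totally geodesic $d$-plane in $H$. Let $\Lambda\subset\Lambda_0$ be a neat subgroup of finite index. The stabilizer of $E$ in $\Lambda$ acts cocompactly on this plane; call the quotient $Y_E$. The stabilizer acts on $E^\perp$ through a finite group, because the form is totally definite there. By neatness it acts trivially, so $Y_E$ has trivial normal bundle. The stabilizer is also separable. Indeed, if $\gamma E\neq E$ there are integral vectors $v\in E$ and $w\in E^\perp$ with $\langle\gamma v,w\rangle\neq0$, and this persists modulo a suitable nonzero ideal.

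By \cite{MR} (see also \cite{BHW}) we can choose $\Lambda$ and $E$ so that $[Y_E]\neq0$ in $H_d(H/\Lambda;\Q)$. Let $\omega$ be the lift to $H$ of the harmonic form dual to $[Y_E]$. It is bounded and nonzero. We claim that its $G_K$-translates span a space of infinite dimension. Otherwise the span would be $G$-invariant, by density. The noncompact simple group $G$ would preserve the supremum norm on it, and so would act trivially. But $H$ has no nonzero invariant form of degree $n-d$.

Choose $m$ independent translates $\gamma_j^*\omega$, and a subgroup $\Lambda'$ of finite index in $\Lambda\cap\bigcap_j\gamma_j^{-1}\Lambda\gamma_j$. By Sullivan's theorem (\cite{Su}, p. 553) we may assume that $M=H/\Lambda'$ is stably parallelizable. The translates descend to independent harmonic forms on $M$, and each is dual to a sum of cycles $Y_{E'}$. Hence some $m$ of these cycles are independent. The restriction of $TM$ to each is stably trivial of rank $n>d$, so it is trivial. This proves the Lemma.

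\medskip
If $k=2$ take $n=6$ and $q=d=1$. If $k\geq4$ take any even $n\geq\max\{10,k+2\}$, $q=3$ and $d=k-3$. In both cases $q$ is admissible and $k\leq b(n)$.

Let $M$ and $Y_1,\dots,Y_m$ be as in Lemma 5.1. Theorem B gives finite covers $N_j$ of $M$ and classes $a_j\in\cK_k(N_j)$ with $\kappa(a_j)=\lambda_j[Y_j]$, $\lambda_j\neq0$. Lift them to classes $a'_j\in\cK_k(N)$, where $N$ is a common finite cover. By (i) of Theorem B, the image of $\kappa(a_j')$ in $H_d(M;\Q)$ is a nonzero multiple of $[Y_j]$. So the $a'_j$ are independent, and $\cK_k(N)$ has rank at least $m$. This proves the Main Theorem.

\section*{Section 6. Proof of Proposition 2.1.1.}

We begin with a curvature formula. Let $G=dt^2+\sigma_t$ be a metric on the product of $\Sigma$ with an interval. Let $B$ be the shape operator of the levels, so that $\sigma_t'=2\sigma_t(B\,\cdot,\cdot)$. Write $K_G(X,Z)$ for the sectional curvature of the plane spanned by $X$ and $Z$, multiplied by $|X\wedge Z|^2$.

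Given a function $u(t)$, put $\hat G=dt^2+e^{2u}\sigma_t$. Every 2-plane has a $\hat G$-orthonormal basis of the form
$$e^{-u}X,\qquad c\,e^{-u}X'+s\,\p_t,$$
where $X,X'$ are $\sigma_t$-orthonormal and $c^2+s^2=1$. Let $\Delta$ and $\Theta$ be the determinant and trace of the form $\langle B\,\cdot,\cdot\rangle$ on the span of $X$ and $X'$.

\head{Lemma 6.1.} {\it Put $Z=c\,e^{-u}X'+s\,\p_t$. The sectional curvature of this plane for $\hat G$ is}
\begin{align*}
\hat K=K_G(X,Z)&-c^2\big[(1-e^{-2u})\Delta+u'\Theta+(u')^2\big]\\
&-s^2\big[u''+2u'\langle BX,X\rangle+(u')^2\big].
\end{align*}

\noindent{\bf Proof.} Passing from $G$ to $\hat G$ replaces $B$ by $B+u'$. It leaves the connection of each level unchanged, and multiplies the intrinsic curvature of the level by $e^{-2u}$. Expand $\hat K$ as a quadratic form in $(c,s)$. By the Gauss equation, the coefficient of $c^2$ is
$$e^{-2u}\big(K_G(X,X')+\Delta\big)-\big(\Delta+u'\Theta+(u')^2\big).$$
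By the Codazzi equation, the coefficient of $cs$ is $e^{-u}$ times the corresponding coefficient for $G$, since $u'$ is constant on levels. The radial curvature operator of $G$ is $-(B'+B^2)$, so the coefficient of $s^2$ is
$$K_G(X,\p_t)-\big(u''+2u'\langle BX,X\rangle+(u')^2\big).$$
The three terms involving the curvature of $G$ add up to $K_G(X,Z)$. This proves the Lemma.

\medskip
Write $g=dt^2+g_t$ on $Q\setminus Y$. Let $\bar\Phi_x$ be the diffeomorphism of $Q$ which is the identity on $U_2$, is $\Phi_x$ on $\Sigma\times[2,3]$, and is $\psi_x\times1$ for $t\geq3$. It is enough to find $r\geq3$ and a continuous family of negatively curved metrics $h_x=dt^2+h_{x,t}$ such that
$$h_{x_0}=g,\qquad h_{x,t}=g_t\ \mbox{ for }t\leq1,\qquad h_{x,t}=(\psi_x)_*g_t\ \mbox{ for }t\geq r.$$
Indeed, $g_x=\bar\Phi_x^*h_x$ then satisfies items 1 and 2 of the Proposition. The lines $t\mapsto(\theta,t)$ are $h_x$-geodesics, so $\exp^{g_x}(T\theta)=\bar\Phi_x^{-1}(\theta,T)$, and this gives item 3.

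Fix a smooth function $\eta:\R\ra[0,1]$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$.

\head{The general case.} Let the sectional curvatures of $g$ lie in $[-a_2^2,-a_1^2]$, with $a_1,a_2>0$. By Riccati comparison, for $t\geq1$ the principal curvatures of the levels of $g$ lie in $[b_1,b_2]$, where $b_1=a_1\tanh a_1\leq a_1$ and $b_2=a_2\coth a_2$. Put
$$\sigma_{x,t}=(1-\eta(t-2))\,g_t+\eta(t-2)\,(\psi_x)_*g_t,\qquad G_x=dt^2+\sigma_{x,t}.$$
By compactness there is $b_3$ that bounds, for all $x$ and $2\leq t\leq3$, the absolute values of the sectional curvatures of $G_x$ and the norm of its shape operator. Choose $\delta>0$ and $\lambda>0$ with
$$(2b_2+1)\delta<b_1^2,\qquad b_3+b_3^2+2b_3\lambda<\lambda^2 .$$

There are $r>3$ and a smooth function $u\geq0$ such that
$$u=0\mbox{ on }[0,1]\cup[r,\infty),\qquad u'=\lambda\mbox{ on }[2,3],\qquad u'\geq-\delta,\qquad u''\geq-\delta .$$
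To construct it, let $u'$ increase from 0 to $\lambda$ on $[1,2]$. After $t=3$ let $u'$ decrease slowly to a small negative value, stay there, and then increase to 0. Choose the length of the stay so that the integral of $u'$ is zero.

Let $\rho:\bS^k\ra[0,1]$ be continuous, with $\rho(x_0)=0$ and $\rho(x)=1$ whenever $\Phi_x\neq1$. Define
$$h_x=dt^2+e^{2\rho(x)u}\sigma_{x,t}.$$
It has the required form at $x_0$, for $t\leq1$, and for $t\geq r$. We check its curvature for $t\geq1$.

Suppose first that $t\notin(2,3)$, or that $\rho(x)<1$. Then $G_x$ is isometric to $g$ there, by a map preserving the levels. The function $v=\rho(x)u$ satisfies $v\geq0$, $v'\geq-\delta$ and $v''\geq-\delta$. Lemma 6.1 gives
$$\hat K\leq-b_1^2(c^2e^{-2v}+s^2)-c^2(1-e^{-2v})b_1^2+(2b_2+1)\delta=-b_1^2+(2b_2+1)\delta<0 .$$
In the remaining case $t\in(2,3)$ and $\rho(x)=1$. Then $|Z|\leq1$, $u'=\lambda$ and $u''=0$, and Lemma 6.1 gives
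$$\hat K\leq b_3+b_3^2+2b_3\lambda-\lambda^2<0 .$$

\head{The pinched case.} If $g$ is hyperbolic, then $g_t=\cosh^2(t)\,g^{hor}+\sinh^2(t)\,g^{ver}$ for fixed tensors $g^{hor}$ and $g^{ver}$ on $\Sigma$. For $r\geq6$ put
$$h_{x,t}=\big(1-\eta(\tfrac{2t}{r}-1)\big)\,g_t+\eta(\tfrac{2t}{r}-1)\,(\psi_x)_*g_t .$$
Outside $r/2\leq t\leq r$ the metric $h_x$ is hyperbolic. On that interval write $h_{x,t}=e^{2t}\sigma_{x,t}$, and apply Lemma 6.1 with $G=dt^2+\sigma_{x,t}$ and $u=t$. The $\sigma_{x,t}$ stay in a compact set of metrics on $\Sigma$ that is independent of $r$. Their first two $t$-derivatives tend to zero in the smooth topology as $r\ra\infty$. So the curvature tensor of $G$ stays bounded, while $B$, $K_G(X,\p_t)$ and $Z-s\p_t$ tend to zero uniformly. Hence $\hat K\ra-c^2-s^2=-1$ uniformly. This proves Proposition 2.1.1.

\end{document}
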